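# A short proof that the free boundary in the Monge–Ampère obstacle problem is smooth and analytic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Tang and Wang proved that the free boundary of $\det D^2v=f\chi_{\{v>0\}}$ is smooth, or analytic, when $f$ is. We give a short proof that uses no blow-up, no Liouville theorem and no weighted singular integrals. The quotient $v/v_n^{n+1}$ is bounded by the maximum principle and Hölder continuous by the Krylov–Safonov inequality. One application of the implicit function theorem then gives smoothness and analyticity together.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain, and let $f\in C^\infty(\Omega)$ be positive. Let $v\in C(\overline\Omega)$ be a locally convex Aleksandrov solution of
$$\det D^2v=f\chi_{\{v>0\}}\ \text{ in }\Omega,\qquad v>0\ \text{ on }\partial\Omega .$$
Then $v\ge0$ by Aleksandrov's maximum principle. Let $K$ be the set $\{v=0\}$, or one of its components if $\Omega$ is not convex. If $|K|=0$, then $\det D^2v=f$ near $K$ and there is no free boundary. As in [HTW], we therefore assume $|K|>0$.

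**Theorem 1.** *The free boundary $\Gamma=\partial K$ is a uniformly convex $C^\infty$ hypersurface. If $f$ is real analytic, so is $\Gamma$.*

**Theorem 2.** *Let $u$ be the Legendre transform of $v$. In polar coordinates, $u(r\theta)/r$ is a smooth function of $(\theta,r^n)$ near and up to $r=0$. If $f$ is analytic, it is analytic in $\theta$ for each small $r\ge0$.*

### Previous results

Savin [S] proved that $\Gamma$ is $C^{1,\alpha}$, and that it is $C^{1,1}$ and uniformly convex when $f\equiv1$. Gálvez, Jiménez and Mira [GJM] proved Theorem 1 for $n=2$. In all dimensions, Theorems 1 and 2 are due to Huang, Tang and Wang [HTW]. Their proof has five stages:

1. an extension of Savin's curvature estimate to variable $f$, through approximating problems;
2. a Bernstein theorem for a singular Monge–Ampère equation in a half-space;
3. uniqueness of blow-ups, by maximum principles on an infinite sequence of domains;
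4. a weighted Calderón–Zygmund theory, combined with Horiuchi's Schauder estimates in a bootstrap;
5. separate estimates on derivatives of all orders, for analyticity.

Jin, Tu and Xiong [JTX] later proved $C^{2,\alpha}$ regularity for Hölder $f$ and for more general equations, by compactness, Pogorelov-type estimates and perturbation. Recent work treats contact with the fixed boundary [HH] and isolated zeros for the right-hand side $v^q$ [JMSTX]. I know of no proof of Theorem 1 in all dimensions simpler than the one in [HTW].

### What is new

The theorems are known; the contribution is the proof. It replaces the five stages by three observations.

* A maximum principle for a first-order quantity gives $v\le C|Dv|^{n+1}$. Together with interior estimates, this replaces the curvature estimate (§3).
* In partial Legendre coordinates, $V=v/v_n^{n+1}$ solves a uniformly elliptic equation in $\mathbb R^{n+1}$ with a removable singularity. So $V$ is Hölder continuous, and Caffarelli's estimate in dimension $n-1$ gives $\Gamma\in C^{2,\gamma}$ directly (§4).
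* The transformed equation contains no mixed derivatives. Hölder continuity in the tangential variables therefore suffices for the implicit function theorem, and the linear theory reduces to heat kernel bounds (§5).

Several ideas are borrowed. The partial Legendre transform in free boundary problems goes back to [KN]. Equation (5) below, with constant $f$, appears in [HTW] for blow-up limits, as does the idea of a Hölder estimate for its $t$-derivative. Lemma 1 and Lemma 2(b) are essentially in [S]. The parameter trick in §5 is Angenent's [A], used for free boundaries in [KRS]. Lemma 5 is a partial Schauder estimate in the spirit of [DG, DK]. All these steps are proved below.

## 2. Classical tools

Besides John's lemma, interior Schauder theory and the implicit function theorem for smooth or analytic maps of Banach spaces [D, §15], we use the following textbook facts. None concerns a free boundary or a degenerate equation. Below, $S$ is a bounded open convex set and $0<\lambda\le\Lambda$. In (T1) and (T2), $w\in C(\overline S)$ is convex.

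**(T1) Volume estimates** [F, Chapters 2 and 4].

* If $\det D^2w\ge\lambda$, then $\lambda|S|^2\le C_n(\operatorname{osc}_Sw)^n$.
* Suppose $\det D^2w\le\Lambda$ and $w=0$ on $\partial S$. Take two parallel supporting hyperplanes of $S$, at distance $\ell$ from each other. If $y\in S$ is within $\vartheta\ell$ of one of them, then $|w(y)|^n\le C_n\Lambda\vartheta|S|^2$.

These are comparison with a paraboloid and Aleksandrov's estimate, after normalizing $S$ by John's lemma.

**(T2) Caffarelli's interior theory** [C1, C2, C3; F, Chapter 4]. Suppose $\det D^2w=g$ with $\lambda\le g\le\Lambda$.

* The set where $w$ equals a supporting affine function is a point or has no extreme point in $S$.
* If $B_1\subset S\subset B_n$ and $w=0$ on $\partial S$, then $w$ satisfies interior $C^{1,\sigma}$ estimates for some $\sigma(n,\lambda,\Lambda)>0$. Interior $C^\alpha$ bounds on $g$, with $0<\alpha<1$, give interior $C^{2,\alpha}$ bounds on $w$.
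* A strictly convex $w$ is smooth if $g$ is smooth. By classical elliptic theory, it is then analytic if $g$ is.

**(T3) Weak Harnack inequality** [GT, Theorem 9.22]. Let $L=a^{ij}\partial_{ij}$ be uniformly elliptic with bounded measurable coefficients. If $0\le w\in C^2(B_{2R})$ and $Lw\le C_0$ with $C_0\geq0$, then
$$\Big(|B_R|^{-1}\int_{B_R}w^q\Big)^{1/q}\le C\Big(\inf_{B_R}w+C_0R^2\Big).$$
Here $q,C>0$ depend only on the dimension and the ellipticity constants.

**(T4) Lumer–Phillips theorem** [P, §1.4]. Let $A$ be a densely defined surjective operator on a Banach space. Suppose $\|(\mu-A)\phi\|\ge(\mu+\frac12)\|\phi\|$ for all $\mu>-\frac12$ and all $\phi$ in its domain. Then $A$ generates a strongly continuous semigroup with $\|e^{\tau A}\|\le e^{-\tau/2}$.

**Normalization.** Fix $0<h_0<\min_{\partial\Omega}v$. The component of $\{v\le h_0\}$ containing $K$ is compact, connected and locally convex, hence convex. Replace $\Omega$ by its interior and translate. We may then assume that

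* $\Omega$ is convex and $v=h_0$ on $\partial\Omega$;
* $f$ is smooth and positive near $\overline\Omega$;
* $B_{2r_0}\subset K$ for some $r_0>0$.

Constants $c,C>0$ may depend on $v$ and $f$, but not on the point under consideration. We write $A\approx B$ for $cB\le A\le CB$.

## 3. Estimates near the free boundary

**Lemma 1.** *We have $v\in C^1(\Omega)$ and $Dv=0$ on $K$. In $\Omega\setminus K$, the function $v$ is smooth with $D^2v>0$, and it is analytic if $f$ is.*

*Proof.* Suppose $v$ has a nonzero subgradient at a point of $K$, and take one of maximal length at that point. For this paragraph only, move the point to $0$, rotate, and multiply $v$ by a constant so that this subgradient is $e_n$. Then $v\ge y_n^+$, and $v(\tau e_n)=\tau+o(\tau)$ as $\tau\downarrow0$. For $0<\varepsilon<\frac14$ and $a>0$, put
$$w=v-(1-\varepsilon)y_n-\varepsilon a,\qquad S=\{w<0\}.$$
Then $\min w=w(0)=-\varepsilon a$ and $S\subset\{-2\varepsilon a<y_n<a\}\cap\{v<a\}$. If $a$ is small, depending on $\varepsilon$, then $S\Subset\Omega$ and $q=\frac a2e_n\in S$. The set $\frac12(S+q)$ lies in $S\cap\{y_n>0\}$, where $\det D^2w\ge c$. Apply the second part of (T1) on $S$ and the first part on $\frac12(S+q)$:
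$$(\varepsilon a)^n\le C\varepsilon|S|^2\le C\varepsilon(\varepsilon a)^n.$$
This is false for small $\varepsilon$. Hence $\partial v=\{0\}$ on $K$.

Now let an affine function $\ell$ support $v$ at a point of $\Omega\setminus K$. It is nonconstant, so the compact convex set $\{v=\ell\}$ misses $K$. The minimum of $\ell$ on this set is less than $h_0$ and is attained at an extreme point. That point lies in $\Omega\setminus K$, so the set is a single point by (T2). Thus $v$ is strictly convex in $\Omega\setminus K$, and (T2) gives the regularity there. Finally, an everywhere differentiable convex function is $C^1$. ∎

Let $u(x)=\max_{y\in\overline\Omega}(x\cdot y-v(y))$, so that $u\ge u(0)=0$. Fix $0<\rho<h_0/\operatorname{diam}\Omega$. For $0<|x|\le\rho$, the maximum is attained neither on $\partial\Omega$ nor, by Lemma 1, on $K$. Hence $u$ is smooth at such $x$, with
$$Du=(Dv)^{-1},\qquad \det D^2u=1/f(Du).$$
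Also $u(x)>x\cdot y$ when $|x|=\rho$ and $y\in K$. By compactness this remains true when $\operatorname{dist}(y,K)\le2\delta$, for a small $\delta>0$. For such $y$, convexity gives
$$S_y:=\{x:u(x)<x\cdot y\}\subset B_\rho\setminus\{0\}.\tag{1}$$

**Lemma 2.** *If $\delta$ is small, the following hold in $N=\{0<\operatorname{dist}(\cdot,K)<\delta\}$.*

(a) $v\le C|Dv|^{n+1}$.

(b) $D^2v\ge c|Dv|\,I$.

(c) $v_e^2\le Cv\,v_{ee}$ *and* $|v_{eee'}|\le Cv_{ee}\sqrt{v_{e'e'}/v}$ *for all vectors $e,e'$.*

*Proof of (a).* Fix $M\ge2$ with $nM>2n+\sup|y\cdot D\log f|$, and put
$$P=y\cdot Dv-Mv-\varepsilon v^{1/(n+1)}.$$
Convexity gives $y\cdot Dv\ge r_0|Dv|$ and $v\le|Dv|\operatorname{dist}(y,K)$. So we can choose a small $h>0$, and then $\varepsilon>0$, such that $P>0$ on $\{v=h\}$. On $K$ we have $P=0$.

Suppose $P$ has a negative minimum in $\{0<v<h\}$. At that point, set $k=\frac{\varepsilon}{n+1}v^{-n/(n+1)}$ and $Q=v^{ij}v_iv_j$, where $(v^{ij})=(D^2v)^{-1}$. From $v^{ij}v_iP_j=0$ and $P<0$ we get
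$$(k+M-1)Q=y\cdot Dv<\big((n+1)k+M\big)v .$$
Since $M\ge2$, this gives $Q<(n+1)v$. But then
$$v^{ij}P_{ij}=2n+y\cdot D\log f-nM-nk\Big(1-\frac{Q}{(n+1)v}\Big)<0,$$
which is impossible at a minimum. So $P\ge0$ on $\{v\le h\}$, and (a) follows.

*Proof of (b).* Let $y\in N$, $x=Dv(y)$ and $\bar y=y+\delta x/|x|$. Put
$$w(\xi)=u(\xi)-\bar y\cdot\xi+\delta|x|/2.$$
Then $w(x)\le-\delta|x|/2$, and $\{w\le0\}$ is a compact subset of $B_\rho\setminus\{0\}$ by (1). On this set $|Dw|\le C$ and $\log\det D^2w=G(Dw)$, where $G=-\log f(\bar y+\cdot)$. Pogorelov's estimate gives $|w||D^2w|\le C$ there. Hence $D^2u(x)\le C|x|^{-1}I$, which is (b).

For completeness, we recall the proof of that estimate. Let $M=1+\sup|D^2G|$. Maximize $\log(-w)+\log w_{ee}+\frac M2|Dw|^2$ over $\{w<0\}$ and unit vectors $e$. At the maximum we may take $e=e_1$ and $D^2w$ diagonal. For $L=\sum_i w_{ii}^{-1}\partial_{ii}-DG\cdot D$, differentiating the equation gives
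$$L\log(-w)\ge-\frac C{|w|}-\sum_i\frac{w_i^2}{w^2w_{ii}},\qquad
L\log w_{11}\ge\sum_{i>1}\frac{w_{11i}^2}{w_{11}^2w_{ii}}+G_{11}w_{11},\qquad
L\frac{|Dw|^2}2\ge w_{11}.$$
Substitute the first-order condition $w_{11i}/w_{11}=-w_i/w-Mw_iw_{ii}$, and add with weights $1,1,M$:
$$0\ge w_{11}-\frac C{|w|}-\frac C{w^2w_{11}}.$$
Thus $|w|w_{11}\le C$ at the maximum, and the estimate follows.

*Proof of (c).* Let $y\in N$, $x=Dv(y)$ and $h=v(y)$. The function $u(\xi)-y\cdot\xi$ has minimum $-h$ at $x$ and vanishes on $\partial S_y$. Note that $0\in\partial S_y$.

Write $S_y=T\tilde S$, where $B_1\subset\tilde S\subset B_n$ and $T$ is affine with linear part $A$. The function $w(\xi)=h^{-1}\big(u(T\xi)-y\cdot T\xi\big)$ has minimum $-1$, vanishes on $\partial\tilde S$, and solves
$$\det D^2w=\kappa\big/f\big(y+hA^{-\top}Dw\big)$$
with $\kappa$ constant. By (T1), $\kappa\approx1$ and $\operatorname{dist}(T^{-1}x,\partial\tilde S)\ge c$.

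The argument of $f$ lies in $\Omega$, and $Dw(\tilde S)\supset B_{1/(2n)}$. Hence $\|hA^{-\top}\|\le C$. The $C^{1,\sigma}$ estimate in (T2) therefore gives interior Hölder bounds on the right-hand side. The $C^{2,\sigma}$ estimate and Schauder theory then give $D^2w\approx I$ and $|D^3w|\le C$ at $T^{-1}x$.

Put $\|\xi\|_x^2=D^2u(x)[\xi,\xi]$, which is comparable to $h|A^{-1}\xi|^2$. Since $0$ and $x$ lie in $\overline{S_y}$, we have $|A^{-1}x|\le2n$. Consequently
$$\|x\|_x^2\le Ch,\qquad |D^3u(x)[\xi,\xi,\xi']|\le Ch^{-1/2}\|\xi\|_x^2\|\xi'\|_x.$$
Take $\xi=D^2v(y)e$ and $\xi'=D^2v(y)e'$. Since $D^2u(x)=D^2v(y)^{-1}$,
$$\|\xi\|_x^2=v_{ee},\qquad v_e=D^2u(x)[x,\xi],\qquad v_{eee'}=-D^3u(x)[\xi,\xi,\xi'].$$
Both inequalities follow, the first by Cauchy–Schwarz. ∎

## 4. The free boundary is $C^{2,\gamma}$

Fix a point of $\Gamma$, and rotate it onto the positive $y_n$-axis. Write $y=(z,y_n)$. Over $\{|z|\le r_0\}$, the upper part of $\Gamma$ is a graph $y_n=\varphi(z)$.

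Above this graph, put $p=v_n$. The tangent plane of $v$ at $y$ is nonpositive at the point $(z,0)+r_0Dv/|Dv|$ of $K$. This gives $r_0|Dv|\le y_np$, so
$$p\approx|Dv|.$$
On each vertical line, $p$ increases from $0$ with $v_{nn}>0$. Hence $z$ and $t=p^n$ are coordinates on this part of $N$. They are smooth, and analytic if $f$ is. Their range contains a cylinder $\{|z|\le r_0,\ 0<t\le t_0\}$. On this cylinder define
$$U=\frac vp-y_n,\qquad V=\frac v{p^{n+1}},\qquad W=\frac{\partial y_n}{\partial t}=\frac1{np^{n-1}v_{nn}}.$$
Derivatives of $v$ and $f$ are still taken in $y$. Derivatives of $U,V,W$ are taken in $(z,t)$, and for functions of $(z,t)$ the symbols $D$ and $\Delta$ refer to $z$ only.

Let $\beta=1+\frac1n$. Since $dU=p^{-1}\sum_{i<n}v_i\,dz_i-vp^{-2}\,dp$, we have
$$U_i=\frac{v_i}p,\qquad U_t=-\frac Vn,\qquad y_n=tV-U,\qquad W=tV_t+\beta V.\tag{2}$$
The coordinate fields are $\partial_{z_i}=e_i':=e_i-(v_{in}/v_{nn})e_n$ and $\partial_t=We_n$. Therefore
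$$pU_{ij}=v_{ij}-\frac{v_{in}v_{jn}}{v_{nn}}=D^2v[e_i',e_j'].$$
This Schur complement has determinant $f/v_{nn}$, so
$$\det D^2U=nf(z,y_n)\,W.\tag{3}$$

**Lemma 3.** *We have $V\approx1$, $W\approx1$, $D^2U\approx I$ and $\sqrt t\,|DW|+t|W_t|\le C$.*

*Proof.* Parts (a), (c) and (b) of Lemma 2 give, respectively,
$$V\le C,\qquad W=\frac{v_n^2}{nv\,v_{nn}}V\le C,\qquad D^2U\ge cI.$$
Then (3) gives $W\ge c$ and $D^2U\le CI$. By (2), $(t^\beta V)_t=t^{\beta-1}W$. Since $V$ is bounded,
$$V(z,t)=\int_0^1\sigma^{\beta-1}W(z,\sigma t)\,d\sigma\ge c.\tag{4}$$
Thus $v\approx pt$, and Lemma 2(c) gives $|\partial_{e'}\log v_{nn}|\le C\sqrt{v_{e'e'}/(pt)}$. For $e'=e_i'$ we have $v_{e'e'}=pU_{ii}$. For $e'=We_n$ we have $v_{e'e'}=pW/(nt)$. These two choices give the bounds on $DW$ and $W_t$. ∎

By (2), $U$ is Lipschitz. It extends to $t=0$ with
$$U(z,0)=-\varphi(z).$$

**Lemma 4.** *The functions $U$, $DU$, $D^2U$, $U_t$ and $tU_{tt}$ extend continuously to $\{|z|\le r_0/4,\ 0\le t\le t_0/2\}$. For some $\gamma\in(0,\frac12)$, they are $C^\gamma$ in $z$, uniformly in $t$.*

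*Proof. Step 1: $V$ is Hölder continuous.* Differentiate the logarithm of (3) in $t$ and use (2). With $(U^{ij})=(D^2U)^{-1}$, we get
$$LV:=tV_{tt}+(\beta+1)V_t+\frac WnU^{ij}V_{ij}=-\frac{f_n}f\,W^2 .$$
The right-hand side is bounded.

Put $t=|\xi|^2/4$ with $\xi\in\mathbb R^2$. On radial functions of $\xi$,
$$t\partial_t^2+(\beta+1)\partial_t=\sum_{k,l=1}^2\Big((2\beta+1)\delta_{kl}-2\beta\frac{\xi_k\xi_l}{|\xi|^2}\Big)\partial_{\xi_k}\partial_{\xi_l}.$$
The matrix here has eigenvalues $1$ and $2\beta+1$. So, by Lemma 3, $L$ is an operator as in (T3) in the variables $(z,\xi)\in\mathbb R^{n+1}$.

The set $\{\xi=0\}$ is removable because $Lt^{-\beta}=0$. Indeed, let $w\ge0$ be bounded on a ball, and smooth with $Lw\le C_0$ away from this set. Choose a smooth concave function $\Theta$ that is the identity on $[0,\sup w]$ and constant for large arguments. Then $w_\varepsilon=\Theta(w+\varepsilon t^{-\beta})$ is constant near $\{\xi=0\}$, and
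$$Lw_\varepsilon\le C_0,\qquad w\le w_\varepsilon\le w+\varepsilon t^{-\beta}.$$
Applying (T3) to $w_\varepsilon$ and letting $\varepsilon\to0$ shows that (T3) holds for $w$.

Use this for $V-\inf_{B_{2R}}V$ and for $\sup_{B_{2R}}V-V$, and add the two inequalities. For every ball $B_{2R}$ in $\{|z|<r_0,\ t<t_0\}$ we obtain
$$\operatorname{osc}_{B_R}V\le(1-c)\operatorname{osc}_{B_{2R}}V+CR^2.$$
By iteration, $V$ is locally Hölder continuous in $(z,\xi)$. Hence, for some $\gamma\in(0,\frac12)$, it is $C^{2\gamma}$ in $(z,t)$ on $\{|z|\le r_0/2,\ 0\le t\le t_0/2\}$.

*Step 2: $W$ is Hölder continuous in $z$.* By (2) and Lemma 3, $(t\partial_t)^2V$ is bounded. Taylor's formula in $\log t$ gives, for $\tau>0$,
$$\tau|tV_t|\le|V(z,t)-V(z,e^{-\tau}t)|+C\tau^2\le Ct^{2\gamma}+C\tau^2 .$$
Taking $\tau=t^\gamma$ yields $|W-\beta V|=|tV_t|\le Ct^\gamma$. In particular, $W$ is continuous up to $t=0$. Use this bound when $t\le|z-\bar z|$, and use $|DW|\le Ct^{-1/2}$ when $t\ge|z-\bar z|$. In both cases,
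$$|W(z,t)-W(\bar z,t)|\le C|z-\bar z|^\gamma.$$
This proves the claims for $U_t=-V/n$ and $tU_{tt}=(\beta V-W)/n$.

*Step 3: slices.* For fixed $t>0$, (3) is a Monge–Ampère equation in $n-1$ variables. Its right-hand side $nf(z,tV-U)W$ is bounded in $C^\gamma$, uniformly in $t$. Its sections are comparable to balls because $D^2U\approx I$. By (T2), or directly when $n=2$, $U(\cdot,t)$ is bounded in $C^{2,\gamma}(\overline B_{r_0/4})$. Since $U$ is continuous, Arzelà–Ascoli shows that $DU$ and $D^2U$ are continuous up to $t=0$. ∎

## 5. Smoothness and analyticity

Let $\mathcal A=t\partial_t^2+\beta\partial_t$. By (2), $W=-n\mathcal AU$, so (3) becomes
$$\mathcal AU+\Phi(z,\,U+ntU_t,\,D^2U)=0,\qquad \Phi(z,q,H)=\frac{\det H}{n^2f(z,-q)}.\tag{5}$$

Fix $0<\alpha<\gamma$, and let $\mathbb T=(\mathbb R/4\mathbb Z)^{n-1}$. Let $Y$ be the Banach algebra of continuous functions $F$ on $\mathbb T\times[0,1]$ with finite norm $\sup_t\|F(\cdot,t)\|_{C^\alpha}$. Let
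$$X=\{\phi:\ \phi,\,D\phi,\,D^2\phi,\,\phi_t,\,t\phi_{tt}\in Y,\quad \phi+\phi_t=0\text{ at }t=1\},$$
normed by the sum of these five $Y$-norms.

**Lemma 5.** *The operator $\mathcal A+\Delta:X\to Y$ is an isomorphism.*

*Proof.* First consider $\mathcal A$ on $C[0,1]$. Take as its domain the functions in $X$ that do not depend on $z$; this domain is dense. The operator has a bounded inverse $J$, where $\phi=JF$ is given by
$$\phi'(t)=\int_0^1\sigma^{\beta-1}F(\sigma t)\,d\sigma,\qquad\phi(1)=-\phi'(1).\tag{6}$$

Give $C[0,1]$ the equivalent norm $\|\phi\|=\max|\phi|/(2-t)$. Let $\phi$ be in the domain, with $m=\|\phi\|$. After a change of sign, $\psi=\phi-m(2-t)$ has maximum $0$ at some point $t_1$. The function $\psi$ is also in the domain, and $\mathcal A\psi(t_1)\le0$:

* this is clear if $0<t_1<1$;
* if $t_1=0$, then $\mathcal A\psi(0)=\beta\psi'(0)\le0$ by (6);
* if $t_1=1$, the boundary condition gives $\psi'(1)=0$, so $\psi''(1)\le0$.

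Hence $\mathcal A\phi(t_1)\le-\beta m\le-\frac12\phi(t_1)$. Evaluating $(\mu-\mathcal A)\phi$ at $t_1$ verifies the hypothesis of (T4). So $\mathcal A$ generates a semigroup with $\|e^{\tau\mathcal A}\|\le e^{-\tau/2}$.

On $C(\mathbb T\times[0,1])$, put $P_\tau=e^{\tau\mathcal A}e^{\tau\Delta}$. The two factors act in different variables and commute. For $\phi\in X$ we have $\partial_\tau P_\tau\phi=P_\tau(\mathcal A+\Delta)\phi$, and $P_\tau\phi\to0$ as $\tau\to\infty$. Thus $\mathcal A+\Delta$ is injective.

Given $F\in Y$, put $\phi=-\int_0^\infty P_\tau F\,d\tau$. Derivatives of the heat kernel have mean zero, so
$$\sup|D^kP_\tau F|\le Ce^{-\tau/2}\tau^{(\alpha-k)/2}\|F\|_Y\qquad(k=1,2,3).$$
Therefore $\phi$, $D\phi$ and $D^2\phi$ are continuous and bounded by $C\|F\|_Y$. With $\ell=|z-\bar z|$, we also have
$$|D^2\phi(z,t)-D^2\phi(\bar z,t)|\le C\|F\|_Y\Big(\int_0^{\ell^2}\tau^{\frac{\alpha-2}2}d\tau+\ell\int_{\ell^2}^\infty\tau^{\frac{\alpha-3}2}d\tau\Big)\le C\ell^\alpha\|F\|_Y .$$
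Finally, integrating $\partial_\tau P_\tau JF=P_\tau F+J\Delta P_\tau F$ over $\tau>0$ gives $\phi=J(F-\Delta\phi)$. So $\phi$ satisfies the boundary condition and $\mathcal A\phi=F-\Delta\phi\in Y$. By (6), $\phi_t\in Y$, and hence $t\phi_{tt}\in Y$. All these norms are at most $C\|F\|_Y$. ∎

**Proof of Theorem 1.** Say *regular* for $C^\infty$ in general, and for real analytic when $f$ is analytic. Fix $\eta\in C_c^\infty(B_1)$ with $\eta=1$ on $B_{1/2}$, and $\zeta\in C_c^\infty(B_{1/2})$ with $\zeta(0)=1$. We regard functions of $z$ supported in $B_1$ as functions on $\mathbb T$.

*Rescaling.* Evaluate the derivatives $\Phi_H$ and $\Phi_q$ along $U$. By Lemma 4, they are continuous and uniformly $C^\gamma$ in $z$. At $(z,t)=(0,0)$, Lemma 3 gives $\Phi_H=R^2$ with $R$ symmetric and positive definite. Replace $U$ and $\Phi$ by
$$U(\varepsilon Rz,\varepsilon^2t)\qquad\text{and}\qquad\varepsilon^2\,\Phi(\varepsilon Rz,\,q,\,\varepsilon^{-2}R^{-1}HR^{-1}).$$
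For small $\varepsilon$, the equation in (5) then holds on $\overline B_2\times[0,2]$. The coefficients $\Phi_H$ and $\Phi_q$ are replaced by $R^{-1}\Phi_HR^{-1}$ and $\varepsilon^2\Phi_q$, evaluated at $(\varepsilon Rz,\varepsilon^2t)$. Thus, for the new coefficients, $\eta(\Phi_H-I)$ and $\eta\Phi_q$ tend to $0$ in $Y$ as $\varepsilon\to0$. By Lemma 5, we can fix $\varepsilon$ so that
$$\phi\mapsto(\mathcal A+\Delta)\phi+\eta\big[(\Phi_{H_{ij}}-\delta_{ij})\phi_{ij}+\Phi_q(\phi+nt\phi_t)\big]\tag{7}$$
is an isomorphism from $X$ to $Y$.

*Local translations.* For small $a\in\mathbb R^{n-1}$, the map $\Psi_a(z)=z+\zeta(z)a$ is a diffeomorphism. The function $U^a(z,t)=U(\Psi_a(z),t)$ solves $\mathcal AU^a+\mathcal N(a,U^a)=0$, where
$$\mathcal N(a,w)=\Phi\Big(\Psi_a,\ w+ntw_t,\ \big(D^2(w\circ\Psi_a^{-1})\big)\circ\Psi_a\Big).$$
By the chain rule, the last argument is linear in $(Dw,D^2w)$. Its coefficients are polynomials in $a$, $D\zeta$, $D^2\zeta$ and $(1+a\cdot D\zeta)^{-1}$.

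The function $g=(U+U_t)(\cdot,1)$ is regular by Lemma 1, since the slice $t=1$ corresponds to points outside $K$. Put
$$k^a=g\circ\Psi_a-g,\qquad\phi^a=U^a-U-k^a.$$
The map $a\mapsto k^a\in C^{2,\alpha}(\mathbb T)$ is regular. The function $\phi^a$ vanishes for $z\notin\operatorname{supp}\zeta$ and satisfies the boundary condition at $t=1$. By Lemma 4, $\phi^a\in X$.

As $a\to0$, the five functions that define the norm of $\phi^a$ tend to $0$ uniformly and stay bounded in $C^\gamma$ with respect to $z$. Since $\alpha<\gamma$, it follows that $\phi^a\to0$ in $X$.

*The implicit function theorem.* Near $(0,0)\in\mathbb R^{n-1}\times X$, define the $Y$-valued map
$$\mathcal F(a,\phi)=\mathcal A\phi+(1-\eta)\Delta\phi+\eta\big[\mathcal N(a,U+k^a+\phi)-\mathcal N(0,U)\big].$$
It is regular, because composition with a regular function is a regular operation in the norm of $Y$. In the smooth case this follows from Taylor's formula and the algebra property. In the analytic case, apply the same argument to a holomorphic extension of $\Phi$ near the compact range of its arguments.

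We have $\mathcal F(a,\phi^a)=0$. On $B_{1/2}$ this is the difference of the equations for $U^a$ and $U$, since $\mathcal Ak^a=0$. Outside $\operatorname{supp}\zeta$, we have $\Psi_a=\mathrm{id}$ and $\phi^a=k^a=0$, so it holds there too.

The derivative $D_\phi\mathcal F(0,0)$ is the isomorphism (7). So the zeros of $\mathcal F$ near $(0,0)$ form the graph of a regular function of $a$. Since $\phi^a\to0$ in $X$, that function is $a\mapsto\phi^a$. Evaluating at $z=0$, we find that
$$a\mapsto U(a,\cdot)=U(0,\cdot)+k^a(0)+\phi^a(0,\cdot)\in C^1[0,1]\tag{8}$$
is regular near $0$.

Undo the rescaling. Then $\varphi=-U(\cdot,0)$ is regular near $0$, and $-D^2\varphi\approx I$ by Lemmas 3 and 4. The chosen point of the compact set $\Gamma$ was arbitrary, so Theorem 1 follows. ∎

## 6. Proof of Theorem 2

Work near $(z,t)=(0,0)$ in the variables of §4. Let $\mathcal C_k$ be the class of functions whose derivatives $\partial_t^jD^m$ are continuous up to $t=0$ for all $j\le k$ and all $m$. By (8) and (2), $U$ and $y_n$ lie in $\mathcal C_0$.

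Suppose $U,y_n\in\mathcal C_k$. Then $W\in\mathcal C_k$ by (3), and $V\in\mathcal C_k$ by (4). Since $U_t=-V/n$ and $\partial_ty_n=W$, we get $U,y_n\in\mathcal C_{k+1}$. Hence $U$ is smooth up to $t=0$.

At $x=Dv=p\,(DU,1)$ we have $u(x)=p\,(z\cdot DU-U)$. Writing $x=r\theta$ and $\omega=(1+|DU|^2)^{1/2}$, we obtain
$$\theta=\frac{(DU,1)}\omega,\qquad r^n=t\,\omega^n,\qquad \frac ur=\frac{z\cdot DU-U}\omega .$$
Since $D^2U>0$, the map $(z,t)\mapsto(\theta,r^n)$ is a local diffeomorphism of manifolds with boundary at $(0,0)$. Every $\theta$ is the outer normal at some point of $\Gamma$. Thus $u/r$ is smooth in $(\theta,r^n)$ up to $r=0$.

Now let $f$ be analytic. For $r>0$, $u/r$ is analytic in $\theta$ by Lemma 1. For $r=0$, it is analytic in $\theta$ by the formulas above, because $U(\cdot,0)$ is analytic. ∎
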